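\documentclass[final]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\renewcommand{\O}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\trunc}{\mathbb T}
\newcommand{\ch}{\mathbf 1}
\newcommand{\uini}{u^{\mathrm{ini}}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weak}{\mbox{\rm-w}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Uniform-in-time convergence for degenerate parabolic equations]{A short proof of convergence in $C(\lbrack0,T\rbrack;L^2(\O))$ for perturbed doubly degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

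\begin{document}

\begin{abstract}
Droniou, Eymard and Talbot proved that, when the data of the equation $\partial_t\beta(u)-\dive a(x,\nu(u),\nabla\zeta(u))=f$ are perturbed, a subsequence of the perturbed solutions converges to a solution, with $\nu(u)$ converging in $C([0,T];L^2(\O))$. We give a short, self-contained proof of their theorem. One truncated monotonicity inequality identifies the limits of $\beta(u)$, $\zeta(u)$ and $\nu(u)$ together. One tangent-line inequality for the convex energy gives its lower semi-continuity, the energy identity at every time, and the uniform convergence. Neither estimates on translates nor the Aubin--Simon theorem are needed. The argument is the same for every growth exponent $p\in(1,\infty)$, and it removes the additional assumptions on $\beta$ that were required for $p<2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\O$ be a bounded open subset of $\RR^d$. This article is about the problem
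\begin{equation}\left\{
\begin{aligned}
&\partial_t\beta(u)-\dive a(x,\nu(u),\nabla\zeta(u))=f&&\text{in }\O\times(0,T),\\
&\beta(u)(\cdot,0)=\beta(\uini)&&\text{in }\O,\\
&\zeta(u)=0&&\text{on }\partial\O\times(0,T),
\end{aligned}\right.\label{eq:P}\tag{P}
\end{equation}
where $a$ is a Leray--Lions operator with growth exponent $p$, the nondecreasing functions $\beta$ and $\zeta$ may both have plateaux, and $\nu'=\beta'\zeta'$. Special cases are the Richards equation ($\zeta=\mathrm{Id}$), the Stefan problem ($\beta=\mathrm{Id}$) and the evolution $p$-Laplace equation. Let $u_n$ solve the same problem with data $(\beta_n,\zeta_n,\nu_n,a_n,f_n,\uini_n)$ that approach $(\beta,\zeta,\nu,a,f,\uini)$. J.~Droniou, R.~Eymard and K.S.~Talbot \cite[Theorem 2.3]{det} showed that a subsequence of $\nu_n(u_n)$ converges in $C([0,T];L^2(\O))$ to $\nu(u)$, for some solution $u$ of \eqref{eq:P}. Our purpose is to give a simpler proof of this theorem.

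The variational theory of such equations goes back to H.W.~Alt and S.~Luckhaus \cite{al}. Stability uniformly in time with values in $L^1$ was obtained for other classes of equations by P.~B\'enilan and M.G.~Crandall \cite{bc} and by D.~Blanchard and A.~Porretta \cite{bp}. For a general monotone graph and a diffusion operator of potential type, S.~Uchida \cite{uchida} proved existence for all $p>1$. The works closest to ours are \cite{det} and its numerical counterpart by Droniou and Eymard \cite{de}. We keep their overall plan: prove convergence weakly in space and uniformly in time, show that a convex energy $\int_\O B(\beta(u))$ converges, and deduce strong convergence.

In \cite{det}, the nonlinear limits are identified by estimates on space and time translates, Kolmogorov's theorem, a compensated compactness lemma derived from the Aubin--Simon theorem, and two applications of a Minty-type lemma. (For related compensated compactness results, see A.~Moussa \cite{moussa} and B.~Andreianov, C.~Canc\`es and Moussa \cite{acm}.) Three ranges of $p$ are treated separately, and the lowest calls for fractional Sobolev spaces. The uniform convergence then comes from two semi-continuity lemmas and a midpoint convexity inequality averaged in time. The energy identity is imported from \cite{de}.

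We replace this by two arguments. The first, in Section \ref{ssec:step2}, defines $u$ directly from the weak limits and considers the nonnegative product
\[
\big(\beta_n(u_n)-\beta_n(u)\big)\,\trunc_k\big(\zeta_n(u_n)-\zeta_n(u)\big),
\]
where $\trunc_k$ is the truncation at height $k$. The second factor is bounded, so Rellich's theorem at fixed times is enough to estimate the limit of the integral, whatever $p$ is. That one estimate identifies the weak limits of $\beta_n(u_n)$ and $\zeta_n(u_n)$, and also shows that $\nu_n(u_n)\to\nu(u)$ in measure. The second argument compares $B$ with its tangent lines. The gap controls the square of the increment of $\nu$, and tangents at a fixed point pass to weak limits because they are affine. This gives semi-continuity and strong convergence together (Lemma \ref{lem:strong}), and leads to a brief proof of the energy identity at every time (Lemma \ref{lem:ipp}).

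The individual devices have a history. The parametrisation of a monotone graph by the sum of its coordinates and the identification of the flux are due to G.J.~Minty \cite{minty62,minty63}. Truncated monotonicity inequalities were used for gradients by L.~Boccardo and F.~Murat \cite{bm}, and truncations also appear in \cite{det} for small $p$. Discarding the times at which a Sobolev norm is large is a tightness argument in the spirit of R.~Rossi and G.~Savar\'e \cite{rs}. The gap between a convex function and its tangent is the Bregman distance, or relative energy \cite{bregman,dafermos}, and Lemma \ref{lem:strong} belongs to the family of results studied by A.~Visintin \cite{visintin}. In Lemma \ref{lem:ipp}, the difference quotients are those of \cite[Lemma 1.5]{al} and the duality product is handled as by H.~Brezis and F.E.~Browder \cite{bb}. Section \ref{ssec:step5} is the argument of J.~Leray and J.-L.~Lions \cite{ll}. None of these works is used as a black box: we rely only on textbook facts about integration, weak compactness and Sobolev spaces.

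Section \ref{sec:hyp} states the theorem. Section \ref{sec:prelim} contains three lemmas on $B$, and Section \ref{sec:proof} the proof of the theorem.

\section{Hypotheses and main result}\label{sec:hyp}

Fix $T>0$, $p\in(1,\infty)$ and a bounded open set $\O\subset\RR^d$. Write $Q=\O\times(0,T)$, $p'=p/(p-1)$ and $V=W^{1,p}_0(\O)$, with norm $\norm{\nabla\cdot}_{L^p(\O)}$. The duality between $V'=W^{-1,p'}(\O)$ and $V$ is denoted by $\langle\cdot,\cdot\rangle$, and $\trunc_k(s)=\max(-k,\min(s,k))$. The hypotheses involve positive constants $L,M_1,M_2,\underline a,\mu$ and a function $\overline a\in L^{p'}(\O)$:
\begin{subequations}\label{hyp}
\begin{gather}
\beta,\zeta:\RR\to\RR\text{ are nondecreasing and $L$-Lipschitz, and }\beta(0)=\zeta(0)=0,\label{hyp:lip}\\
|\zeta(s)|\ge M_1|s|-M_2\quad\text{and}\quad\nu(s)=\int_0^s\beta'(q)\zeta'(q)\ud q\quad\text{for all }s\in\RR.\label{hyp:nu}
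\end{gather}
The function $a:\O\times\RR\times\RR^d\to\RR^d$ is Carath\'eodory and, for a.e.\ $x\in\O$, all $s\in\RR$ and all $\xi,\chi\in\RR^d$,
\begin{gather}
a(x,s,\xi)\cdot\xi\ge\underline a|\xi|^p,\qquad|a(x,s,\xi)|\le\overline a(x)+\mu|\xi|^{p-1},\label{hyp:growth}\\
(a(x,s,\xi)-a(x,s,\chi))\cdot(\xi-\chi)\ge0.\label{hyp:mono}
\end{gather}
Finally,
\begin{equation}
f\in L^{p'}(0,T;V'),\qquad\uini\in L^2(\O).
\end{equation}
\end{subequations}

Let $R_\beta$ be the range of $\beta$. For $y\in R_\beta$, let $\beta^r(y)$ be the point of $\beta^{-1}(\{y\})$ nearest to $0$. For $y\notin R_\beta$, set $\beta^r(y)=\pm\infty$ according to the sign of $y$. With $\zeta(\pm\infty)=\pm\infty$, define
\[
B(y)=\int_0^y\zeta(\beta^r(\sigma))\ud\sigma\in[0,\infty],\qquad y\in\RR.
\]
This is the function $B$ of \cite{det}. It equals $+\infty$ outside $\overline{R_\beta}$ and, by monotone convergence, is continuous from $\overline{R_\beta}$ to $[0,\infty]$.

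We write $C([0,T];L^2(\O)\weak)$ for the space of weakly continuous maps $[0,T]\to L^2(\O)$. Convergence $b_n\to b$ in this space means that $\int_\O b_n(t)\varphi\to\int_\O b(t)\varphi$ uniformly in $t$, for each $\varphi\in L^2(\O)$. A function on $Q$ that has a representative continuous in time is identified with that representative.

\begin{definition}\label{def:sol}
A \emph{solution} to \eqref{eq:P} is a measurable function $u:Q\to\RR$ such that
\begin{equation}\label{eq:reg}
\begin{gathered}
\zeta(u)\in L^p(0,T;V),\qquad B(\beta(u))\in L^\infty(0,T;L^1(\O)),\\
\beta(u)\in C([0,T];L^2(\O)\weak),\qquad\partial_t\beta(u)\in L^{p'}(0,T;V'),
\end{gathered}
\end{equation}
$\beta(u)(0)=\beta(\uini)$ and, for all $v\in L^p(0,T;V)$,
\[
\int_0^T\langle\partial_t\beta(u),v\rangle+\int_Qa(x,\nu(u),\nabla\zeta(u))\cdot\nabla v=\int_0^T\langle f,v\rangle.
\]
\end{definition}

\begin{theorem}\label{th:main}
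Let $(\beta,\zeta,\nu,a,f,\uini)$ and $(\beta_n,\zeta_n,\nu_n,a_n,f_n,\uini_n)$, $n\in\NN$, satisfy \eqref{hyp} with the same $L,M_1,M_2,\underline a,\mu,\overline a$. Assume that
\begin{equation}\label{eq:data}\left\{
\begin{aligned}
&\beta_n\to\beta,\ \zeta_n\to\zeta\text{ and }\nu_n\to\nu\text{ locally uniformly on }\RR,\\
&a_n(x,\cdot,\cdot)\to a(x,\cdot,\cdot)\text{ locally uniformly on $\RR\times\RR^d$, for a.e. }x\in\O,\\
&f_n\to f\text{ in }L^{p'}(0,T;V')\text{ and }\uini_n\to\uini\text{ in }L^2(\O).
\end{aligned}\right.
\end{equation}
Let $u_n$ be a solution to \eqref{eq:P} with the data of index $n$. Then \eqref{eq:P} has a solution $u$ such that, along a subsequence,
\begin{equation}\label{eq:main}\left\{
\begin{aligned}
&\beta_n(u_n)\to\beta(u)&&\text{in }C([0,T];L^2(\O)\weak),\\
&\nu_n(u_n)\to\nu(u)&&\text{in }C([0,T];L^2(\O)),\\
&\zeta_n(u_n)\weakto\zeta(u)&&\text{weakly in }L^p(0,T;V).
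\end{aligned}\right.
\end{equation}
If, moreover, the inequality \eqref{hyp:mono} for $a$ is strict whenever $\xi\ne\chi$, then $\zeta_n(u_n)\to\zeta(u)$ strongly in $L^p(0,T;V)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.3]{det}; take $L$ to be the larger of the two Lipschitz constants used there. That theorem assumes in addition that $|\beta_n(s)|\ge M_3|s|-M_4$, with $M_3>0$, when $p<2$, and also that $\beta$ is strictly increasing when $p\le\frac{2d}{d+2}$. We need neither assumption.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

The hypotheses of Theorem \ref{th:main} are in force from now on. An index $n$ marks an object built from the data of index $n$.

\subsection{Properties of $B$}

Since $\nu'\le L\beta'$ and $\nu'\le L\zeta'$,
\begin{equation}\label{eq:nu}
|\nu(s')-\nu(s)|\le L\min\big(|\beta(s')-\beta(s)|,\,|\zeta(s')-\zeta(s)|\big).
\end{equation}
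Hence $\nu=N\circ\beta$ for an $L$-Lipschitz function $N$ on $R_\beta$ with $N(0)=0$. Extend $N$ continuously to $\RR$, making it constant on each component of $\RR\setminus\overline{R_\beta}$. The tangent lines of $B$ are the functions
\[
y\mapsto\ell(y,s)=B(\beta(s))+\zeta(s)\,(y-\beta(s)),\qquad s\in\RR.
\]

\begin{lemma}\label{lem:B}
Let $y,s\in\RR$.
\begin{enumerate}[(i)]
\item $B(\beta(s))=\int_0^s\zeta(q)\beta'(q)\ud q\le\frac{L^2}2s^2$ and $B(y)\ge\frac{M_1}{2L}y^2-M_2|y|$.
\item $B(y)\ge\ell(y,s)+\frac1{2L^2}(N(y)-\nu(s))^2$.
\item Let $s_k=\trunc_k(\beta^r(y))$. Then $|\nu(s_k)|\le L|y|$ and, as $k\to\infty$, $\nu(s_k)\to N(y)$ and $0\le\ell(y,s_k)\uparrow B(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Substitute $\sigma=\beta(q)$ in the definition of $B$, noting that $\beta^r(\beta(q))=q$ whenever $\beta'(q)>0$. The lower bound follows from \eqref{hyp:nu} and $|\beta^r(\sigma)|\ge|\sigma|/L$.

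(ii) If $y=\beta(s')$, then (i), \eqref{eq:nu} and $\nu'\le L\beta'$ give, in either order of $s$ and $s'$,
\[
B(y)-\ell(y,s)=\int_s^{s'}(\zeta(q)-\zeta(s))\beta'(q)\ud q\ge\frac1{L^2}\int_s^{s'}(\nu(q)-\nu(s))\nu'(q)\ud q=\frac{(N(y)-\nu(s))^2}{2L^2}.
\]
The inequality extends to $y\in\overline{R_\beta}$ by continuity, and $B(y)=\infty$ for all other $y$.

(iii) The point of $[\beta(-k),\beta(k)]$ nearest to $y$ is $\beta(s_k)$, which proves the claims on $\nu(s_k)=N(\beta(s_k))$. Splitting the integral at $\beta(s_k)$ shows that $\int_0^y\zeta(\trunc_k(\beta^r(\sigma)))\ud\sigma=\ell(y,s_k)$, and monotone convergence gives the last claim.
\end{proof}

The derivatives $\beta_n'$ are bounded and converge to $\beta'$ as distributions, hence weakly-$*$ in $L^\infty(\RR)$. By (i), therefore, $B_n(\beta_n(s_n))\to B(\beta(s))$ whenever $s_n\to s$. Dominated convergence along subsequences then shows that, if $v_n\to v$ in $L^2(\O)$,
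\begin{equation}\label{eq:comp}
(\beta_n,\zeta_n,\nu_n)(v_n)\to(\beta,\zeta,\nu)(v)\text{ in }L^2(\O)^3,\qquad B_n(\beta_n(v_n))\to B(\beta(v))\text{ in }L^1(\O).
\end{equation}

\subsection{Two lemmas: strong convergence and integration by parts}

For $y\in L^2(\O)$, set $E(y)=\int_\O B(y)\in[0,\infty]$.

\begin{lemma}\label{lem:strong}
Let $y_n\weakto y$ weakly in $L^2(\O)$. Then $E(y)\le\liminf_nE_n(y_n)$. If $E_n(y_n)\to E(y)<\infty$, then $N_n(y_n)\to N(y)$ strongly in $L^2(\O)$.
\end{lemma}

\begin{proof}
Let $v_k=\trunc_k(\beta^r(y))\in L^\infty(\O)$. By Lemma \ref{lem:B}(ii),
\[
\int_\O\ell_n(y_n,v_k)+\frac1{2L^2}\norm{N_n(y_n)-\nu_n(v_k)}_{L^2(\O)}^2\le E_n(y_n).
\]
As $n\to\infty$, \eqref{eq:comp} gives $\int_\O\ell_n(y_n,v_k)\to\int_\O\ell(y,v_k)$ and $\nu_n(v_k)\to\nu(v_k)$ in $L^2(\O)$. As $k\to\infty$, Lemma \ref{lem:B}(iii) gives $\int_\O\ell(y,v_k)\to E(y)$ and $\nu(v_k)\to N(y)$ in $L^2(\O)$. Dropping the square proves the first assertion. If $E_n(y_n)\to E(y)<\infty$, then
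\[
\limsup_n\norm{N_n(y_n)-\nu(v_k)}_{L^2(\O)}^2\le2L^2\Big(E(y)-\int_\O\ell(y,v_k)\Big),
\]
and letting $k\to\infty$ proves the second.
\end{proof}

\begin{lemma}\label{lem:ipp}
Let $u:Q\to\RR$ be measurable and satisfy \eqref{eq:reg}. Write $b=\beta(u)$, $z=\zeta(u)$ and $\cE(t)=E(b(t))$. Then, for all $0\le t_0<t_1\le T$,
\begin{equation}\label{eq:ipp}
\cE(t_1)-\cE(t_0)=\int_{t_0}^{t_1}\langle\partial_tb,z\rangle.
\end{equation}
Moreover, the representative $t\mapsto N(b(t))$ of $\nu(u)$ belongs to $C([0,T];L^2(\O))$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:strong} with data independent of $n$, $\cE$ is lower semi-continuous on $[0,T]$. Being essentially bounded, it is therefore bounded.

For all $\tau,t\in[0,T]$ and $\psi\in V\cap L^\infty(\O)$, we have $\int_\O(b(t)-b(\tau))\psi=\int_\tau^t\langle\partial_tb,\psi\rangle$. For $\psi\in C_c^\infty(\O)$ this follows from the definition of $\partial_tb$ and the weak continuity of $b$. A general $\psi$ is the limit, in $V$ and a.e., of a uniformly bounded sequence of such functions.

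For a.e.\ $\tau$ and every $t$, Lemma \ref{lem:B}(ii) gives $(b(t)-b(\tau))z(\tau)\le B(b(t))-B(b(\tau))$ a.e.\ in $\O$. Multiply by $\min(1,k/|z(\tau)|)$, integrate over $\O$, and use the preceding identity with $\psi=\trunc_k(z(\tau))$. Since $\trunc_k(z(\tau))\to z(\tau)$ in $V$ as $k\to\infty$, we obtain
\begin{equation}\label{eq:subgrad}
\int_\tau^t\langle\partial_tb(\theta),z(\tau)\rangle\ud\theta\le\cE(t)-\cE(\tau)\qquad\text{for a.e.\ $\tau$ and every $t$}.
\end{equation}

Let $I\subset[0,T]$ be an interval that contains $t$. Averaging \eqref{eq:subgrad} over $\tau\in I$ and applying H\"older's inequality to both factors, we find
\[
\frac1{|I|}\int_I\cE\le\cE(t)+\frac1{|I|}\int_I\norm{\partial_tb}_{V'}\int_I\norm z_V\le\cE(t)+\norm{\partial_tb}_{L^{p'}(I;V')}\norm z_{L^p(I;V)}.
\]
With lower semi-continuity, this shows that $\frac1{|I|}\int_I\cE\to\cE(t)$ as $|I|\to0$, for \emph{every} $t\in[0,T]$.

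Now let $0<h<t_1-t_0$ and $D_h(\tau)=\frac1h\int_\tau^{\tau+h}\partial_tb$. Apply \eqref{eq:subgrad} to the pairs of times $(\tau,\tau+h)$ and $(\tau+h,\tau)$, divide by $h$, and integrate in $\tau$:
\[
\int_{t_0}^{t_1-h}\langle D_h,z\rangle\le\frac1h\int_{t_1-h}^{t_1}\cE-\frac1h\int_{t_0}^{t_0+h}\cE\le\int_{t_0}^{t_1-h}\langle D_h,z(\cdot+h)\rangle.
\]
Extend $\partial_tb$ and $z$ by zero outside $(0,T)$. As $h\to0$, we have $D_h\to\partial_tb$ in $L^{p'}(0,T;V')$ and $z(\cdot+h)\to z$ in $L^p(0,T;V)$, and \eqref{eq:ipp} follows. In particular $\cE$ is continuous, so $N(b(\cdot))$ is continuous by Lemma \ref{lem:strong}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Set
\[
b_n=\beta_n(u_n),\quad z_n=\zeta_n(u_n),\quad w_n=\nu_n(u_n),\quad A_n=a_n(x,w_n,\nabla z_n),\quad\cE_n(t)=E_n(b_n(t)).
\]
By Lemma \ref{lem:ipp}, the continuous representative of $w_n$ is $w_n(t)=N_n(b_n(t))$. Subsequences are not relabelled, and $C$ denotes constants that depend only on the sequence of data. Steps 1 and 2 construct $u$. Step 3 derives one limit relation for the energy, from which the equation for $u$ and the convergences of Steps 4 and 5 all follow.

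\subsection{Step 1: estimates and weak limits}

Test the equation for $u_n$ with $\ch_{(0,t)}z_n$. By Lemma \ref{lem:ipp},
\begin{equation}\label{eq:energyn}
\cE_n(t)+\int_0^t\!\!\int_\O A_n\cdot\nabla z_n=\cE_n(0)+\int_0^t\langle f_n,z_n\rangle\qquad\text{for all }t\in[0,T].
\end{equation}
By \eqref{eq:comp}, $\cE_n(0)\to E(\beta(\uini))<\infty$. Coercivity and Young's inequality then bound $\cE_n$ and $z_n$. Lemma \ref{lem:B}(i), the growth of $a_n$ and the equation $\partial_tb_n=f_n+\dive A_n$ bound the other terms in
\[
\sup_{t\in[0,T]}\big(\cE_n(t)+\norm{b_n(t)}_{L^2(\O)}\big)+\norm{z_n}_{L^p(0,T;V)}+\norm{A_n}_{L^{p'}(Q)^d}+\norm{\partial_tb_n}_{L^{p'}(0,T;V')}\le C.
\]
For $\varphi\in C_c^\infty(\O)$, the functions $t\mapsto\int_\O b_n(t)\varphi$ are thus uniformly bounded and uniformly H\"older continuous. Apply the Arzel\`a--Ascoli theorem and a diagonal extraction to a countable set of such $\varphi$ that is dense in $L^2(\O)$. Using the $L^2(\O)$ bound and weak compactness, we obtain a subsequence along which
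\begin{equation}\label{eq:weak}
b_n\to b\text{ in }C([0,T];L^2(\O)\weak),\quad z_n\weakto z\text{ in }L^p(0,T;V),\quad A_n\weakto A\text{ in }L^{p'}(Q)^d.
\end{equation}
The limits satisfy $b(0)=\beta(\uini)$ and $\partial_tb=f+\dive A\in L^{p'}(0,T;V')$. Put $\cE(t)=E(b(t))$. If $t_n\to t$ in $[0,T]$, then $b_n(t_n)\weakto b(t)$ in $L^2(\O)$, so Lemma \ref{lem:strong} gives
\begin{equation}\label{eq:lsc}
\cE(t)\le\liminf_n\cE_n(t_n)\le C.
\end{equation}

\subsection{Step 2: the limits of $\beta_n(u_n)$, $\zeta_n(u_n)$ and $\nu_n(u_n)$}\label{ssec:step2}

The function $\beta+\zeta$ is nondecreasing and onto, so it has a nondecreasing right inverse. Hence there is a measurable $u:Q\to\RR$ with $\beta(u)+\zeta(u)=b+z$. Set
\[
\delta=b-\beta(u)=\zeta(u)-z.
\]
We prove that $\delta=0$ a.e.\ and that $w_n\to\nu(u)$ in measure. It suffices to do so on $S=\{|u|+|\delta|\le m\}\subset Q$, for each fixed $m$. For $k\ge1$, define
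\[
P_n^k=\int_S\big(b_n-\beta_n(u)\big)\,\trunc_k\big(z_n-\zeta_n(u)\big).
\]
Since $\beta_n$ and $\zeta_n$ are nondecreasing, the product of the two factors is nonnegative and nondecreasing in $k$, so $0\le P_n^1\le P_n^k$. On $S$, the functions $\beta_n(u)$ and $\zeta_n(u)$ converge uniformly to $\beta(u)$ and $\zeta(u)$. Therefore, with $g_n=\ch_S\trunc_k(z_n-\zeta(u))$ and $k$ fixed,
\begin{equation}\label{eq:split}
P_n^k=\int_Q(b_n-b)g_n+\int_Q\delta g_n+o(1)\qquad\text{as }n\to\infty.
\end{equation}

The first integral tends to $0$. Indeed, let $h_n(t)=\int_\O(b_n(t)-b(t))g_n(t)$, so that $|h_n|\le Ck$, and fix $R>0$. For a.e.\ $t$, the set
\[
\big\{\ch_S(\cdot,t)\,\trunc_k\big(v-\zeta(u(\cdot,t))\big)\ :\ \norm v_V\le R\big\}
\]
is relatively compact in $L^2(\O)$, by Rellich's theorem (the embedding $V\subset L^p(\O)$ is compact) and bounded convergence. As $b_n(t)\weakto b(t)$ in $L^2(\O)$, it follows that $h_n(t)\ch_{\{\norm{z_n(t)}_V\le R\}}\to0$ for a.e.\ $t$, and hence in $L^1(0,T)$. The set of times at which $\norm{z_n(t)}_V>R$ has measure at most $CR^{-p}$. Thus $\limsup_n\int_0^T|h_n|\le CkR^{-p}$, and $R$ is arbitrary.

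For the second integral, recall that $\delta$ and $\zeta(u)$ are bounded on $S$ and that $|\trunc_k(s)-s|\le k^{1-p}|s|^p$. Hence $\int_Q\delta g_n$ differs from $\int_S\delta\,(z_n-\zeta(u))$ by at most $C_mk^{1-p}$, with $C_m$ independent of $n$ and $k$. The latter integral tends to $\int_S\delta\,(z-\zeta(u))=-\int_S\delta^2$. So \eqref{eq:split} yields
\[
\limsup_nP_n^1+\int_S\delta^2\le C_mk^{1-p}.
\]
Letting $k\to\infty$, we conclude that $\delta=0$ a.e.\ on $S$ and that $P_n^1\to0$. By \eqref{eq:nu}, the function $\rho_n=|w_n-\nu_n(u)|/L$ satisfies $\int_S\rho_n\min(1,\rho_n)\le P_n^1$, so it tends to $0$ in measure on $S$. Since $\nu_n(u)\to\nu(u)$ pointwise, a further extraction gives
\begin{equation}\label{eq:ident}
b=\beta(u),\qquad z=\zeta(u),\qquad w_n\to w:=\nu(u)\qquad\text{a.e.\ in }Q.
\end{equation}

\subsection{Step 3: the limit of the energy identity, and the equation for $u$}

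By Step 1 and \eqref{eq:ident}, $u$ satisfies \eqref{eq:reg}. Lemma \ref{lem:ipp} and the equation $\partial_tb=f+\dive A$ therefore show that $w=N(b)\in C([0,T];L^2(\O))$ and that
\begin{equation}\label{eq:energy}
\cE(t)+\int_0^t\!\!\int_\O A\cdot\nabla z=\cE(0)+\int_0^t\langle f,z\rangle\qquad\text{for all }t\in[0,T].
\end{equation}
For $G\in L^p(Q)^d$, set
\[
F_n^G=\big(A_n-a_n(x,w_n,G)\big)\cdot(\nabla z_n-G)\ge0.
\]
By \eqref{eq:ident}, \eqref{eq:data}, \eqref{hyp:growth} and dominated convergence, $a_n(x,w_n,G)\to a(x,w,G)$ in $L^{p'}(Q)^d$.

Let $t_n\to t$ in $[0,T]$. The right-hand side of \eqref{eq:energyn} at $t_n$ converges to that of \eqref{eq:energy} at $t$, so the same is true of the left-hand sides. Apart from $A_n\cdot\nabla z_n$, each term of $F_n^G$ is the product of a weakly convergent factor and a strongly convergent one, and the latter remains strongly convergent after multiplication by $\ch_{(0,t_n)}$. Consequently
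\begin{equation}\label{eq:key}
\cE_n(t_n)+\int_0^{t_n}\!\!\int_\O F_n^G\ \longrightarrow\ \cE(t)+\int_0^t\!\!\int_\O\big(A-a(x,w,G)\big)\cdot(\nabla z-G).
\end{equation}

Take $t_n=t=T$. By \eqref{eq:lsc} and $F_n^G\ge0$, the last integral is nonnegative. Choose $G=\nabla z-\lambda\Phi$ with $\Phi\in L^p(Q)^d$, divide by $\lambda>0$ and let $\lambda\to0$. This gives $\int_Q(A-a(x,w,\nabla z))\cdot\Phi\ge0$ for all $\Phi$, that is, $A=a(x,\nu(u),\nabla\zeta(u))$. Hence $u$ is a solution to \eqref{eq:P}.

\subsection{Step 4: convergence of $\nu_n(u_n)$ in $C([0,T];L^2(\O))$}

Take $G=\nabla z$ in \eqref{eq:key} and write $F_n=F_n^{\nabla z}$. The limit in \eqref{eq:key} is now $\cE(t)$, so \eqref{eq:lsc} and $F_n\ge0$ force
\begin{equation}\label{eq:both}
\cE_n(t_n)\to\cE(t)\qquad\text{and}\qquad\int_0^{t_n}\!\!\int_\O F_n\to0.
\end{equation}
Lemma \ref{lem:strong} with $y_n=b_n(t_n)$ then shows that $w_n(t_n)\to w(t)$ in $L^2(\O)$. Since $w$ is continuous, $\norm{w_n(t_n)-w(t_n)}_{L^2(\O)}\to0$. The same argument applies along any subsequence. Choosing $t_n$ to maximise $\norm{w_n(\cdot)-w(\cdot)}_{L^2(\O)}$ and using the compactness of $[0,T]$, we deduce that $w_n\to w$ in $C([0,T];L^2(\O))$. Together with \eqref{eq:weak} and \eqref{eq:ident}, this proves \eqref{eq:main}.

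\subsection{Step 5: strong convergence of $\zeta_n(u_n)$}\label{ssec:step5}

Suppose that $a$ is strictly monotone. By \eqref{eq:both} with $t_n=T$, $F_n\to0$ in $L^1(Q)$, and a.e.\ along a subsequence. Expanding $F_n$ and using \eqref{hyp:growth} and Young's inequality gives
\begin{equation}\label{eq:dom}
\tfrac12\underline a\,|\nabla z_n|^p\le F_n+C\big(|\overline a|^{p'}+|\nabla z|^p\big).
\end{equation}
At almost every point of $Q$, the sequence $\nabla z_n$ is therefore bounded. By \eqref{eq:ident} and the local uniform convergence of $a_n$, each of its cluster points $\xi$ satisfies
\[
\big(a(x,w,\xi)-a(x,w,\nabla z)\big)\cdot(\xi-\nabla z)=0,
\]
so that $\xi=\nabla z$. Thus $\nabla z_n\to\nabla z$ a.e.\ in $Q$. By \eqref{eq:dom}, the functions $|\nabla z_n|^p$ are equi-integrable, and Vitali's theorem gives $z_n\to z$ in $L^p(0,T;V)$. The proof of Theorem \ref{th:main} is complete.\qed

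\end{document}
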